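\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Thesis}[Theorem]{Thesis}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{notation}[Theorem]{Notation}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\nacc}{\mathrm{nacc}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Rang}{\mathrm{Rang}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathbin{\restriction}}

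\begin{document}

\title[Non-existence of universal linear orders]{Non-existence of universal
linear orders at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a singular strong limit cardinal with $2^\mu>\mu^+$. Kojman and
Shelah left open whether there can be a universal linear order of cardinality
$\mu^+$, since their method would need club guessing of order type $\mu$. We
give a method which needs no such guessing. If $\cf(\mu)>\aleph_0$ and
$\square_\mu$ holds, there is no universal linear order in $\mu^+$. So in
uncountable cofinality the existence of one implies determinacy in
$L(\mathbb R)$. For $\cf(\mu)=\aleph_0$ we show that there is none after Prikry
forcing, with or without collapses, whatever the ground model. The results
extend to all theories with the strict order property, and contrast with the
known consistency results for graphs.
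\end{abstract}

\maketitle

\section*{Table of Contents}
\noindent
\S0 -- Introduction\\
\S1 -- The level at which a cut is filled\\
\S2 -- Covering a stationary set by discrete sets\\
\S3 -- Cuts which are filled late\\
\S4 -- Uncountable cofinality\\
\S5 -- Countable cofinality: Prikry extensions\\
\S6 -- Consequences\\
\S7 -- Open problems\\
References

\setcounter{section}{-1}
\section{Introduction}

\noindent{\bf Context.} The proofs use clubs, elementary submodels and the
basics of forcing. They use no pcf theory and no club guessing theorem. Notation
is collected at the end of the introduction.
\medskip

A linear order of cardinality $\lambda$ is \emph{universal} if every linear
order of cardinality $\le\lambda$ embeds into it. There is one whenever
$2^{<\lambda}=\lambda$, and Shelah \cite{Sh100} proved that there can be one in
$\aleph_1<2^{\aleph_0}$. The basic negative result is the following.

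\begin{Fact}[Kojman, Shelah \cite{KS}]\label{KSfact}
If $\theta,\lambda$ are regular and $\theta^+<\lambda<2^\theta$, then there is
no universal linear order of cardinality $\lambda$.
\end{Fact}

Among regular cardinals this leaves the case $\lambda=\mu^+$ with
$2^{<\mu}\le\lambda<2^\mu$. For singular $\mu$, this is exactly the case in which
$\mu$ is a strong limit and $2^\mu>\mu^+$. It is the subject of this paper.
Shelah asks about it in \cite[Problem 11.5(2)]{Sh552} for cofinality $\aleph_0$,
and lists the successor case as unresolved in \cite[\S0]{Sh1029}.

The method of \cite{KS}, continued in \cite{Sh552}, attaches to each element a
subset of a set which guesses a given club. To get more than $\mu^+$ invariants,
the guessing sets must have size $\mu$. Whether such guessing always exists at
the successor of a singular cardinal is a well-known question
\cite[Problem 13]{Ri}. It does exist in some particular models, such as the one
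in \cite{DS}.

For graphs, the known results go the other way. D\v{z}amonja and Shelah \cite{DS}
obtained small universal families in $\mu^+$, and Cummings, D\v{z}amonja and
Morgan \cite{CDM} obtained them in $\aleph_{\omega+1}$. Po\'or and Shelah
\cite{PS} obtained a single universal graph in $\mu^+<2^\mu$. These constructions
prepare a large cardinal and then make it singular by a forcing of Prikry type.
Parts (2) and (3) below show that no preparation can make this work for linear
orders.

\begin{Theorem}\label{main}
Let $\mu$ be a singular strong limit cardinal with $2^\mu>\mu^+$. There is no
universal linear order of cardinality $\mu^+$ in each of the following cases.
\begin{enumerate}
\item $\cf(\mu)>\aleph_0$ and $\square_\mu$ holds. It suffices that
$\square^*_\mu$ holds and $\mu^+$ has a non-reflecting stationary subset.
\item $\cf(\mu)>\aleph_0$ and the universe is a $\mu^+$-c.c.\ extension of a
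model in which $\mu$ is inaccessible; for instance, an extension by Magidor
forcing.
\item $\cf(\mu)=\aleph_0$ and the universe is an extension, by a Prikry-like
forcing (Definition \ref{plike}), of a model in which $\mu$ is measurable and
$2^\mu>\mu^+$. This includes Prikry forcing, and Prikry forcing with guided
collapses, where $\mu$ becomes $\aleph_\omega$.
\end{enumerate}
\end{Theorem}

Thus, for singular $\mu$ of uncountable cofinality with $\square_\mu$,
\[
\text{there is a universal linear order in }\mu^+\iff 2^\mu=\mu^+ .
\]
We do not obtain a theorem of ZFC alone. In particular, the problem from
\cite{Sh552} is answered, negatively, only for the extensions in (3).

The proof rests on the following point.

\begin{Thesis}
At the successor of a singular cardinal $\mu$, one need not find $\mu$ given
points all lying in a club. It is enough to meet the club once in each of $\mu$
colours, without knowing where.
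\end{Thesis}

Meeting a club in this way does not let us decode anything from an embedding.
It does let us diagonalize against any $\mu$ given elements of a candidate $M$
for universality. We thereby force the image of a cut to be filled
\emph{late} in $M$. If $M$ is universal, it then supplies a single family of
$\mu^+$ functions which approximates every other such family from above, within
the gaps of a club. A descent argument shows that this implies $2^\mu=\mu^+$.
\medskip

In \S1 we recall the invariant of \cite{KS}, in a form suited to trees.

In \S2 we isolate the combinatorial hypothesis $\boxtimes_\mu$ and verify it in
the cases above. One of the verifications uses Todor\v{c}evi\'c's walks on
ordinals \cite{To}.

In \S3 we prove the main lemma, on cuts which are filled late.

In \S4 and \S5 we carry out the descent. Repeatedly dropping ordinals into clubs
is Shelah's device from the proofs of club guessing; see \cite{Shg} and
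\cite{ES}. The descent to a target function is modelled on the covering
arguments of \cite{Shg}.

In \S6 we draw conclusions, and in \S7 we list what remains open.

\begin{notation}\label{nota}
Unless stated otherwise, $\mu$ is a singular strong limit cardinal,
$\sigma=\cf(\mu)$ and $\lambda=\mu^+$. We fix an increasing sequence
$\langle\mu_k:k<\sigma\rangle$ of infinite cardinals with limit $\mu$, and
surjections $e_\alpha:\mu\to\alpha$ for $0<\alpha<\lambda$. A set is \emph{small}
if its cardinality is $<\mu$. Note that $2^{<\mu}=\mu^{<\sigma}=\mu$, and that a
union of fewer than $\sigma$ small sets is small.

For a set $C$ of ordinals, $\acc(C)=\{\alpha\in C:0<\alpha=\sup(C\cap\alpha)\}$
and $\nacc(C)=C\setminus\acc(C)$. We call $C$ \emph{discrete} if
$\acc(C)=\emptyset$. For a club $E\subseteq\lambda$ and $\beta<\lambda$, let
$\nxt_E(\beta)=\min(E\setminus(\beta+1))$.

A \emph{chain of models} is an increasing continuous sequence
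$\langle X_\gamma:\gamma<\lambda\rangle$ of elementary submodels of
$(H(\chi),\in)$, for some large regular $\chi$, each of cardinality $\mu$, with
$\mu+1\subseteq X_0$. \emph{Its club} is $\{\gamma:X_\gamma\cap\lambda=\gamma\}$.

Every member of $X_\gamma$ of cardinality $\le\mu$ is a subset of $X_\gamma$. So
for $\gamma$ in the club, $X_\gamma$ contains:
\begin{itemize}
\item every binary sequence of length $<\mu$;
\item every function from $\sigma\times\sigma$ to $\sigma$;
\item every sequence of ordinals of length $<\sigma$ whose range is bounded below
$\gamma$;
\item every initial segment of a sequence of length $<\lambda$ which belongs to
$X_\gamma$.
\end{itemize}
\end{notation}

\section{The level at which a cut is filled}

Let $M=(\lambda,<_M)$ be a linear order. The symbols $<$ and $\min$, when
applied to ordinals, refer to the usual order.

\begin{Definition}\label{rdef}
Let $t,m,\gamma<\lambda$ and let $\alpha<\lambda$ be a limit ordinal.
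\begin{enumerate}
\item We write $t\equiv_\gamma m$ if either $t=m$, or $t,m\ge\gamma$ and no
ordinal below $\gamma$ lies $<_M$-between $t$ and $m$.
\item $r(t,\gamma)=\min\{m:m\equiv_\gamma t\}$.
\item $t$ is \emph{active at $\alpha$} if $r(t,\gamma)<\alpha$ for all
$\gamma<\alpha$.
\end{enumerate}
\end{Definition}

So for $t\ge\gamma$, the ordinal $r(t,\gamma)$ is the first one to fill the cut
of $t$ over $\gamma$. The equivalence relations $\equiv_\gamma$ get finer as
$\gamma$ grows. This gives the following.

\begin{Observation}\label{obs}
\begin{enumerate}
\item $r(t,\gamma)\le t$, and $r(t,\gamma)$ is non-decreasing in $\gamma$.
\item If $t\equiv_\gamma m$ and $\alpha\le\gamma$, then $t$ is active at $\alpha$
iff $m$ is.
\end{enumerate}
\end{Observation}

In a universal order, the function $r$ can be made to copy any tree with
$\lambda$ nodes.

\begin{Lemma}\label{tree}
Assume $M$ is universal. Let $\cS$ be a set of at most $\lambda$ sequences of
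ordinals $<\lambda$, each of length $<\lambda$, and let $\mathbf z$ be any
parameter. Then there are a chain of models with $\mathbf z\in X_0$, and elements
$t_s\in M$ for $s\in\cS$, with the following property. If $\gamma<\alpha$ are in
the club of the chain and $s\in\cS\setminus X_\gamma$, then
\[
r(t_s,\gamma)<\alpha\iff\text{some initial segment of $s$ belongs to }
X_\alpha\setminus X_\gamma .
\]
(A sequence counts as an initial segment of itself.)
\end{Lemma}

\begin{proof}
Fix distinct $\nu_\beta\in{}^\mu2$ for $\beta<\lambda$. For a sequence $s$ of
ordinals, let $\hat s$ be the binary sequence obtained by replacing each entry
$\beta$ by $\nu_\beta$. Let $T$ be the set of all initial segments of the
sequences $\hat s$, $s\in\cS$. Then $|T|\le\lambda$.

For distinct $x,x'\in T$ with longest common initial segment $v$, put $x<_Tx'$ if
$x$ extends $v^\frown\langle0\rangle$ or $x'$ extends $v^\frown\langle1\rangle$.
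This is a linear order. The set $I_u$ of extensions in $T$ of any $u\in T$ is
convex. If neither of $x,x'$ extends the other, then $v$ lies strictly between
them.

Let $f:(T,<_T)\to M$ be an embedding, and put $t_s=f(\hat s)$. Choose a chain of
models with $\mathbf z,M,T,f,\langle\nu_\beta:\beta<\lambda\rangle\in X_0$. For
$\gamma$ in its club and $x\in T$, we have $f(x)<\gamma$ iff $x\in X_\gamma$.

Fix $\gamma,\alpha,s$ as in the statement. Let $s'$ be the shortest initial
segment of $s$ not in $X_\gamma$, and let $u=\widehat{s'}$. Then
$u\notin X_\gamma$. Every proper initial segment of $u$ is in $X_\gamma$, since it
is the code of a proper initial segment of $s'$ followed by fewer than $\mu$
bits. The right side of the equivalence says that $s'\in X_\alpha$, that is,
$u\in X_\alpha$.

Suppose $m=r(t_s,\gamma)<\alpha$. By elementarity there is $x\in T\cap X_\alpha$
with $f(x)\equiv_\gamma m$. Then $f(x)\equiv_\gamma f(\hat s)$. So
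$x\notin X_\gamma$, and no member of $T\cap X_\gamma$ lies between $x$ and
$\hat s$. If $x$ did not extend $u$, its longest common initial segment with
$\hat s$ would be such a member. So $x$ extends $u$, and $u\in X_\alpha$.

Conversely, suppose $u\in X_\alpha$. The set $f[I_u]$ meets at most two classes
of $\equiv_\gamma$.

\noindent[Why? Otherwise there are $x_0,x_1,x_2\in I_u$ and $b_0,b_1<\gamma$ with
\[
f(x_0)<_Mb_0<_Mf(x_1)<_Mb_1<_Mf(x_2).
\]
By elementarity some $v\in T\cap X_\gamma$ has $b_0<_Mf(v)<_Mb_1$. By convexity
$v\in I_u$, so $u\in X_\gamma$, a contradiction.]

So $\{r(f(x),\gamma):x\in I_u\}$ is a finite set belonging to $X_\alpha$, hence a
subset of $\alpha$. It contains $r(t_s,\gamma)$.
\end{proof}

\section{Covering a stationary set by discrete sets}

\begin{Definition}\label{box}
$\boxtimes_\mu$ says that there are $\cB$ and $S$ as follows.
\begin{enumerate}
\item[(a)] $\cB$ is a family of small subsets of $\lambda$, closed under subsets.
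For each $\beta<\lambda$, at most $\mu$ members of $\cB$ are included in $\beta$.
\item[(b)] $S\subseteq\lambda$ is a stationary set of limit ordinals. Each
$\alpha\in S$ has a cofinal subset $L_\alpha$ such that $L_\alpha\cap\beta\in\cB$
for all $\beta<\alpha$.
\item[(c)] For each $z<\lambda$ we can write
$S\cap z=\bigcup_{j<\sigma}D_{z,j}$, where each $D_{z,j}$ is a discrete member of
$\cB$.
\end{enumerate}
\end{Definition}

Recall that $\square^*_\mu$ gives, for each limit $\gamma<\lambda$, a non-empty
family $\cC_\gamma$ of at most $\mu$ clubs of $\gamma$, each of order type
$\le\mu$, such that $C\cap\beta\in\cC_\beta$ whenever $C\in\cC_\gamma$ and
$\beta\in\acc(C)$. A set $S$ is \emph{non-reflecting} if $S\cap\gamma$ is
non-stationary in $\gamma$ for every $\gamma<\lambda$ of uncountable cofinality.
It is classical that $\square_\mu$ implies both $\square^*_\mu$ and the existence
of a non-reflecting stationary subset of $\lambda$.

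\begin{Claim}\label{square}
If $\square^*_\mu$ holds and $\lambda$ has a non-reflecting stationary subset,
then $\boxtimes_\mu$ holds.
\end{Claim}

\begin{proof}
Let $S$ be a non-reflecting stationary set of limit ordinals. For limit $\gamma$,
choose a club $C_\gamma\subseteq\gamma$ of order type $\cf(\gamma)$, included in
a member of $\cC_\gamma$, with $\acc(C_\gamma)\cap S=\emptyset$. Put
$C_{\gamma+1}=\{\gamma\}$ and $C_0=\emptyset$. Then:
\begin{itemize}
\item[$(*)_1$] for each $\beta<\lambda$ there are at most $\mu$ sets
$C_\gamma\cap\beta$.
\end{itemize}
[Why? There are only $\mu$ ordinals $\gamma\le\beta$. If $\gamma>\beta$, then up
to a finite set $C_\gamma\cap\beta$ is included in a small member of
$\bigcup_{\beta'\le\beta}\cC_{\beta'}$. A small set has fewer than $\mu$
subsets.]

For $k<\sigma$, $n<\omega$ and $z<\lambda$, define $D^k_n(z)\subseteq z+1$ as
follows. Let $D^k_0(z)=\{z\}$. If $|C_z|>\mu_k$, let $D^k_{n+1}(z)=\emptyset$.
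Otherwise, writing $\gamma^-=\sup(C_z\cap\gamma)$, let
\[
D^k_{n+1}(z)=\bigcup_{\gamma\in\nacc(C_z)}D^k_n(\gamma)\cap(\gamma^-,\gamma].
\]
By induction on $n$, these sets are discrete and have cardinality $\le\mu_k$.
Moreover:
\begin{itemize}
\item[$(*)_2$] for each $k,n,\beta$ there are at most $\mu$ sets
$D^k_n(z)\cap\beta$.
\end{itemize}
[Why? Induct on $n$. If $|C_z|\le\mu_k$, then $D^k_{n+1}(z)\cap\beta$ is computed
from $C_z\cap\beta$ and at most one set $D^k_n(\gamma)\cap\beta$, namely the one
with $\gamma=\min(C_z\setminus\beta)$. Now use $(*)_1$.]
\begin{itemize}
\item[$(*)_3$] if $\alpha\in S$ and $\alpha\le z$, there is $n$ such that
$\alpha\in D^k_n(z)$ for all large enough $k<\sigma$.
\end{itemize}
[Why? Induct on $z$, the case $z=\alpha$ being clear. If $\alpha<z$, let
$\gamma=\min(C_z\setminus\alpha)$. As $\alpha$ is a limit ordinal not in
$\acc(C_z)$, we have $\gamma^-<\alpha\le\gamma$. So $\gamma\in\nacc(C_z)$, and the
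induction hypothesis applies to $\gamma$.]

Let $\cB$ consist of all subsets of the sets $C_\gamma$ and $D^k_n(z)$. Let
$L_\alpha=C_\alpha$, and let $\langle D_{z,j}:j<\sigma\rangle$ list the sets
$S\cap z\cap D^k_n(z)$ for $k<\sigma$, $n<\omega$. Clause (a) follows from
$(*)_1$ and $(*)_2$, clause (b) is clear, and clause (c) follows from $(*)_3$.
\end{proof}

\begin{Claim}\label{inner}
Suppose $V$ is a $\mu^+$-c.c.\ extension of a model $V_0$ in which $\mu$ is
inaccessible, and $\mu$ is a singular strong limit cardinal in $V$. Then
$\boxtimes_\mu$ holds in $V$, with a family $\cB$ containing every set in
$([\lambda]^{<\mu})^{V_0}$.
\end{Claim}

\begin{proof}
By the chain condition, $\lambda=(\mu^+)^{V_0}$ and stationary subsets of
$\lambda$ are preserved. Let $\cB$ consist of all subsets, in $V$, of members of
$([\lambda]^{<\mu})^{V_0}$. Clause (a) holds because $\mu^{<\mu}=\mu$ in $V_0$
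and $\mu$ is a strong limit in $V$.

Let $S$ be the set of $\alpha<\lambda$ which have cofinality $\mu$ in $V_0$, and
let $L_\alpha\in V_0$ be cofinal in $\alpha$ of order type $\mu$. For
$0<z<\lambda$, take a surjection $g_z:\mu\to z$ in $V_0$, and put
$D_{z,j}=S\cap g_z[\mu_j]$. This set is in $V_0$ and has cardinality $<\mu$
there. So it is bounded below each member of $S$, hence discrete.
\end{proof}

\section{Cuts which are filled late}

In this section we assume $\boxtimes_\mu$ and fix $\cB,S,L_\alpha,D_{z,j}$ as in
Definition \ref{box}.

\begin{Definition}
\begin{enumerate}
\item A \emph{frame} is a sequence $\bar a=\langle a_{i,k}:i<\sigma,\
k\le\sigma\rangle$ of ordinals $<\lambda$ which is strictly increasing in the
lexicographic order of the indices, and whose range belongs to $\cB$.
\item The \emph{$i$-th window} of $\bar a$ is the interval
$[a_{i,\sigma},a_{i+1,0})$.
\item A function $y\in{}^\sigma\lambda$ \emph{fits} $\bar a$ if $y(i)$ is in the
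$i$-th window for every $i<\sigma$.
\end{enumerate}
\end{Definition}

\begin{Observation}\label{frames}
There are at most $\lambda$ frames, and every club $E\subseteq\lambda$ includes
the range of a frame.
\end{Observation}

\begin{proof}
A frame is determined by its range, and $|\cB|\le\lambda$. Choose $z$ with
$|S\cap E\cap z|>\sigma$. Some $D_{z,j}\cap E$ has more than $\sigma$ elements,
and an initial segment of it is the range of a frame.
\end{proof}

\begin{Lemma}[Main Lemma]\label{late}
Assume $M=(\lambda,<_M)$ is universal, and let $Y\subseteq{}^\sigma\lambda$ have
cardinality $\le\lambda$. Then there is a club $E\subseteq\lambda$ with the
following property. Whenever $\bar a$ is a frame with range in $E$ and $y\in Y$
fits $\bar a$, there is $t\in M$ such that
\[
y(i)\le r(t,a_{i,\sigma})<\nxt_E(y(i))\qquad\text{for all }i<\sigma .
\]
\end{Lemma}

\begin{proof}
\emph{Stage A: the colours.} For each $k<\sigma$ the set ${}^\sigma\mu_k$ is
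small. By splitting $S$ into stationary sets, choose
$h_k:S\to{}^\sigma\mu_k$ such that $h_k^{-1}\{v\}$ is stationary for every
$v\in{}^\sigma\mu_k$.
\medskip

\emph{Stage B: the sequences.} Let $\bar a$ be a frame, let $y\in Y$ fit
$\bar a$, and let $q:\sigma\times\sigma\to\sigma$. We define a sequence
$s=s(\bar a,y,q)$ of ordinals. For $i,k<\sigma$ let
\[
A_{i,k}=D_{a_{i,k+1},\,q(i,k)}\setminus(a_{i,k}+1).
\]
This is a discrete member of $\cB$ included in the interval
$(a_{i,k},a_{i,k+1})$. The \emph{colour} of $\alpha\in A_{i,k}$ is the ordinal
$\zeta_\alpha=h_k(\alpha)(q(i,k))<\mu_k$. Put $m_\alpha=e_{y(i)}(\zeta_\alpha)$,
and let
\[
s^\alpha=\begin{cases}
\langle\alpha\rangle&\text{if $m_\alpha$ is active at }\alpha,\\
\text{the increasing enumeration of }L_\alpha&\text{otherwise.}
\end{cases}
\]
\emph{Phase $i$} is the concatenation of the sequences $s^\alpha$ for
$\alpha\in\bigcup_{k<\sigma}A_{i,k}$, taken in increasing order of $\alpha$,
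followed by the single entry $y(i)$. Finally, $s$ is the concatenation of the
phases $i<\sigma$. It has length $<\lambda$. We do not require it to be
increasing.

Let $\cS$ be the set of all these sequences. By Observation \ref{frames} and
$2^\sigma<\mu$, we have $|\cS|\le\lambda$.
\medskip

\emph{Stage C: the club.} Apply Lemma \ref{tree} to $\cS$, with a parameter which
lists $M$, $\cB$ and the sequences of all the $\mu_k$, $e_\alpha$, $h_k$,
$L_\alpha$ and $D_{z,j}$. Let $E_0$ be the club of the resulting chain of models.
By Definition \ref{box}(a):
\begin{itemize}
\item[$\otimes_0$] if $\gamma\in E_0$, then every member of $\cB$ which is a
bounded subset of $\gamma$ belongs to $X_\gamma$.
\end{itemize}
Let $E$ be the set of non-zero $\gamma\in E_0$ such that, for all $k<\sigma$ and
$v\in{}^\sigma\mu_k$, the set $\acc(E_0)\cap h_k^{-1}\{v\}$ is unbounded in
$\gamma$. It is a club, being an intersection of at most $\mu$ clubs.

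Now fix a frame $\bar a$ with range in $E$, and $y\in Y$ fitting it.
\medskip

\emph{Stage D: the choice of $q$.}
\begin{itemize}
\item[$\otimes_1$] For all $i,k<\sigma$ there is $j<\sigma$ such that, for every
$\zeta<\mu_k$, some $\alpha\in D_{a_{i,k+1},j}\cap\acc(E_0)$ above $a_{i,k}$
satisfies $h_k(\alpha)(j)=\zeta$.
\end{itemize}
[Why? Otherwise choose, for each $j$, a value $v(j)<\mu_k$ which is missed. As
$a_{i,k+1}\in E$, there is $\alpha\in S\cap\acc(E_0)$ with
$a_{i,k}<\alpha<a_{i,k+1}$ and $h_k(\alpha)=v$. It belongs to $D_{a_{i,k+1},j}$
for some $j$, and then $h_k(\alpha)(j)=v(j)$ is not missed.]

Let $q(i,k)$ be such a $j$. So every colour $\zeta<\mu_k$ occurs in
$A_{i,k}\cap\acc(E_0)$. Let $s=s(\bar a,y,q)$ and $t=t_s$. We show that $t$ is as
required.
\medskip

\emph{Stage E: initial segments of $s$.} Note that $q\in X_0$.
\begin{itemize}
\item[$\otimes_2$] If $y(i)<\gamma\in E_0$, then the concatenation of the phases
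$\le i$ belongs to $X_\gamma$.
\end{itemize}
[Why? It is definable from the parameters in $X_0$, the sequence $y\rest(i+1)$,
and the set $\Rang(\bar a)\cap(y(i)+1)$. The sequence is in $X_\gamma$ by
Notation \ref{nota}, and the set by $\otimes_0$.]
\begin{itemize}
\item[$\otimes_3$] If $\alpha\in A_{i,k}\cap E_0$, then the part of $s$ which
precedes $s^\alpha$ belongs to $X_\alpha$.
\end{itemize}
[Why? It is definable from the parameters in $X_0$ and four more objects.
\begin{enumerate}
\item[(i)] The sequence $y\rest i$. It has length $<\sigma$ and values below
$a_{i,0}$, so it is in $X_\alpha$.
\item[(ii)] The set $\Rang(\bar a)\cap(a_{i,k}+1)$. It is in $X_\alpha$ by
$\otimes_0$.
\item[(iii)] The set $A_{i,k}\cap\alpha$. It is bounded in $\alpha$ because
$A_{i,k}$ is discrete, so it is in $X_\alpha$ by $\otimes_0$.
\item[(iv)] The binary sequence which records, for the points
$\alpha'\in\bigcup_{k'\le k}A_{i,k'}$ below $\alpha$ in increasing order, which
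case was used in the definition of $s^{\alpha'}$. These points lie in a union of
fewer than $\sigma$ small sets. So the sequence has length $<\mu$ and is in
$X_0$.
\end{enumerate}
Thanks to (iv), the ordinal $y(i)$ is not needed as a parameter.]
\medskip

\emph{Stage F: the two inequalities.} Fix $i<\sigma$. The sequence $s$ has the
entry $y(i)\ge a_{i,\sigma}$. So $s\notin X_\gamma$ for every $\gamma\in E_0$
with $\gamma\le a_{i,\sigma}$, and Lemma \ref{tree} applies to all such $\gamma$.

The concatenation of the phases $\le i$ is not in $X_{a_{i,\sigma}}$. By
$\otimes_2$ it is in $X_{\nxt_E(y(i))}$. Hence
$r(t,a_{i,\sigma})<\nxt_E(y(i))$.

Let $m=r(t,a_{i,\sigma})$, and suppose toward a contradiction that $m<y(i)$.
Choose $k$ and $\zeta<\mu_k$ with $m=e_{y(i)}(\zeta)$. By Stage D there is
$\alpha\in A_{i,k}\cap\acc(E_0)$ of colour $\zeta$, so $m_\alpha=m$. Let $u$ be
the part of $s$ which precedes $s^\alpha$. By $\otimes_3$ and the continuity of
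the chain, $u\in X_{\gamma_0}$ for some $\gamma_0\in E_0\cap\alpha$.

\emph{Case 1: $m$ is active at $\alpha$.} Then $s^\alpha=\langle\alpha\rangle$.
Every initial segment of $s$ is either an initial segment of $u$, and so lies in
$X_{\gamma_0}$, or has $\alpha$ as an entry, and so is not in $X_\alpha$. By
Lemma \ref{tree}, $r(t,\gamma_0)\ge\alpha$. So $t$ is not active at $\alpha$.

\emph{Case 2: $m$ is not active at $\alpha$.} Then $s^\alpha$ enumerates
$L_\alpha$. Let $\gamma\in E_0\cap\alpha$, and pick
$\beta\in L_\alpha\setminus\gamma$. Consider $u$ followed by the enumeration of
$L_\alpha\cap(\beta+1)$. This initial segment of $s$ is in $X_\alpha$, by
$\otimes_0$, and is not in $X_\gamma$. So $r(t,\gamma)<\alpha$. Such $\gamma$ are
cofinal in $\alpha$, so by Observation \ref{obs}(1), $t$ is active at $\alpha$.

In both cases exactly one of $t,m$ is active at $\alpha$. But
$t\equiv_{a_{i,\sigma}}m$ and $\alpha<a_{i,\sigma}$. This contradicts Observation
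\ref{obs}(2).
\end{proof}

\begin{Remark}
The point of the lemma is that the functions $i\mapsto r(t,a_{i,\sigma})$ form a
family of size $\le\lambda$ which does not depend on $Y$. Nothing has been
assumed so far about $\sigma$ or about the value of $2^\mu$.
\end{Remark}

\section{Uncountable cofinality}

\begin{Theorem}\label{unc}
Assume $\sigma>\aleph_0$ and $\boxtimes_\mu$. If there is a universal linear
order of cardinality $\mu^+$, then $2^\mu=\mu^+$.
\end{Theorem}

\begin{proof}
Let $M=(\lambda,<_M)$ be universal, and put
\[
W=\big\{\langle r(t,a_{i,\sigma}):i<\sigma\rangle:t\in M,\ \bar a
\text{ a frame}\big\}.
\]
Then $|W|\le\lambda$. Given a frame $\bar a$, a function $c\in{}^\sigma\lambda$
and a set $I\subseteq\sigma$, call $y$ an \emph{obstacle} for $(\bar a,c,I)$ if:
\begin{itemize}
\item $y$ fits $\bar a$, and $y(i)<c(i)$ for all $i\in I$;
\item no $w\in W$ satisfies $y(i)\le w(i)<c(i)$ for all $i\in I$.
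\end{itemize}

By recursion on $n<\omega$ we choose families $\cA_n\subseteq{}^\sigma\lambda$
of cardinality $\le\lambda$, and clubs $E_n$. Let $\cA_0$ consist of the
functions $\langle a_{i+1,0}:i<\sigma\rangle$, where $\bar a$ is a frame.

Suppose $\cA_n$ is given. For each triple $(\bar a,c,I)$ with $c\in\cA_n$ which
has an obstacle, choose one. Let $Y_n$ be the set of chosen obstacles. As
$2^\sigma<\mu$, we have $|Y_n|\le\lambda$. Let $E_n$ be the club given by Lemma
\ref{late} for $Y_n$. Let $\cA_{n+1}$ consist of all $c'\in{}^\sigma\lambda$ for
which there are $c\in\cA_n$ and $w\in W$ such that
\[
c'(i)\in\{c(i),\ \sup(E_n\cap c(i)),\ w(i)\}\qquad\text{for all }i<\sigma .
\]
Again $|\cA_{n+1}|\le\lambda$.

Let $E=\bigcap_nE_n$ and $\cA=\bigcup_n\cA_n$. Take a club $E'\subseteq E$ such
that between any two of its points there are $\mu$ points of $E$. Fix a frame
$\bar a$ with range in $E'$. Call $b\in{}^\sigma E$ a \emph{target} if it fits
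$\bar a$.

\begin{itemize}
\item[$\oplus_1$] Let $b$ be a target, and let $c\in\cA_n$ satisfy $b\le c$
pointwise. Then there is $c'\in\cA_{n+1}$ with $b\le c'\le c$ pointwise, and with
$c'(i)<c(i)$ whenever $b(i)<c(i)$.
\end{itemize}
[Why? Let $I=\{i:b(i)<c(i)\text{ and }c(i)\in E_n\}$. The triple $(\bar a,c,I)$
has no obstacle. For otherwise it has one, $y$, in $Y_n$. The range of $\bar a$
is included in $E_n$, so Lemma \ref{late} gives $w\in W$ with
\[
y(i)\le w(i)<\nxt_{E_n}(y(i))\le c(i)\qquad\text{for all }i\in I,
\]
which is impossible for an obstacle.

In particular $b$ is not an obstacle. So there is $w\in W$ with
$b(i)\le w(i)<c(i)$ for all $i\in I$. Put
\[
c'(i)=\begin{cases}
c(i)&\text{if }b(i)=c(i),\\
w(i)&\text{if }i\in I,\\
\sup(E_n\cap c(i))&\text{if }b(i)<c(i)\text{ and }c(i)\notin E_n .
\end{cases}
\]
In the last case $b(i)\le c'(i)$ because $b(i)\in E_n$, and $c'(i)<c(i)$ because
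$E_n$ is closed.]

\begin{itemize}
\item[$\oplus_2$] Every target agrees with some member of $\cA$ on an unbounded
subset of $\sigma$.
\end{itemize}
[Why? Start with $c_0=\langle a_{i+1,0}:i<\sigma\rangle$, and apply $\oplus_1$
repeatedly to get $c_n\in\cA_n$. For each $i$, the ordinals $c_n(i)$ strictly
decrease until they reach $b(i)$. So $c_{n(i)}(i)=b(i)$ for some $n(i)<\omega$.
As $\sigma$ is regular and uncountable, $n(i)$ is constant on an unbounded set.]

Finally, fix an injection $\iota$ from the bounded subsets of $\mu$ into $\mu$.
For $Z\subseteq\mu$, let $b_Z(i)$ be the $\iota(Z\cap\mu_i)$-th point of $E$ in
the $i$-th window of $\bar a$. Then $b_Z$ is a target, and its restriction to any
unbounded subset of $\sigma$ determines $Z$. By $\oplus_2$,
\[
2^\mu\le|\cA|\cdot2^\sigma\le\lambda .\qedhere
\]
\end{proof}

Theorem \ref{unc}, together with Claims \ref{square} and \ref{inner}, proves
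parts (1) and (2) of Theorem \ref{main}.

\section{Countable cofinality: Prikry extensions}

When $\sigma=\aleph_0$, the argument for $\oplus_2$ breaks down, since $n(i)$ may
tend to infinity. In a Prikry extension we can instead carry out the descent in
the ground model, modulo the ultrafilter.

In this section $V_0$ is a model in which $U$ is a $\mu$-complete non-principal
ultrafilter on $\mu$, and $\lambda=\mu^+$. For functions on $\mu$, the symbols
$<_U$, $\le_U$, $=_U$ denote comparison modulo $U$. ``For most $\xi$'' means for
all $\xi$ in some member of $U$. Recall that $<_U$ is well founded on
${}^\mu\lambda$, and that every member of ${}^\mu\lambda$ is bounded.

\begin{Definition}\label{plike}
A forcing $\PP\in V_0$ is \emph{Prikry-like} if there are names $\dot\kappa_n$
($n<\omega$) for ordinals $<\mu$, a set $\Sigma$ of cardinality $\le\mu$, and
non-empty sets $\PP_s$ and numbers $n(s)<\omega$ for $s\in\Sigma$, such that
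$\PP=\bigcup_{s\in\Sigma}\PP_s$ and:
\begin{enumerate}
\item[(a)] any two members of $\PP_s$ have a common extension in $\PP_s$;
\item[(b)] if $p\in\PP_s$, then for most $\xi$ some extension of $p$ forces
$\dot\kappa_{n(s)}=\xi$;
\item[(c)] $\PP$ forces that $\mu$ is a strong limit cardinal of cofinality
$\aleph_0$.
\end{enumerate}
\end{Definition}

By (a), such a forcing is $\mu^+$-c.c. Prikry forcing is Prikry-like: take for
$\PP_s$ the conditions with stem $s$, for $n(s)$ the length of $s$, and for
$\dot\kappa_n$ the $n$-th Prikry point. On Prikry forcing see \cite{Gi}. The same
holds for Prikry forcing with interleaved collapses guided by a filter, as used
in \cite{CDM}. There a stem also includes finitely many collapse conditions, and
(a) holds because the upper parts come from a filter.

\begin{Claim}\label{gaps}
In $V_0$, assume $2^\mu>\lambda$, and let $W\subseteq{}^\mu\lambda$ have
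cardinality $\le\lambda$. Then there is a set $\cG$ of at most $\lambda$ pairs
$(y,c)$ of members of ${}^\mu\lambda$ such that:
\begin{enumerate}
\item[(i)] if $(y,c)\in\cG$, then $y<_Uc$, and no $w\in W$ satisfies
$y\le_Uw<_Uc$;
\item[(ii)] for every club $E\subseteq\lambda$ there is $(y,c)\in\cG$ with
$c(\xi)\in E$ for most $\xi$.
\end{enumerate}
\end{Claim}

\begin{proof}
Call $c$ a \emph{gap} if some $y$ is related to it as in (i), and for each gap
choose such a function $y_c$. Suppose the claim fails. We choose families
$\cA_n\subseteq{}^\mu\lambda$ of cardinality $\le\lambda$, and clubs $E_n$.

Let $\cA_0$ consist of the constant functions. Given $\cA_n$, the set of pairs
$(y_c,c)$ with $c\in\cA_n$ a gap satisfies (i), so it fails (ii). Let $E_n$ be a
club witnessing this. Let $\cA_{n+1}$ consist of the members of $W$ and the
functions $\xi\mapsto\sup(E_n\cap c(\xi))$ for $c\in\cA_n$.

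Let $E=\bigcap_nE_n$. Fix an injection $\iota$ from the bounded subsets of $\mu$
into $\mu$. For $Z\subseteq\mu$, let $b_Z(\xi)$ be the $\iota(Z\cap\xi)$-th point
of $E$. These $2^\mu$ functions are pairwise different modulo $U$. So one of
them, $b$, is different modulo $U$ from every member of $\bigcup_n\cA_n$.

Choose $c_0\in\cA_0$ above $b$. Suppose $c_n\in\cA_n$ and $b<_Uc_n$.
\begin{itemize}
\item If $c_n(\xi)\notin E_n$ for most $\xi$, put
$c_{n+1}(\xi)=\sup(E_n\cap c_n(\xi))$.
\item Otherwise $c_n$ is not a gap, by the choice of $E_n$. So we can choose
$c_{n+1}\in W$ with $b\le_Uc_{n+1}<_Uc_n$.
\end{itemize}
In both cases $c_{n+1}\in\cA_{n+1}$ and $b\le_Uc_{n+1}<_Uc_n$. By the choice of
$b$, also $b<_Uc_{n+1}$. We obtain an infinite $<_U$-descending sequence, a
contradiction.
\end{proof}

\begin{Theorem}\label{prikry}
Assume that in $V_0$ we have $2^\mu>\mu^+$ and $\PP$ is Prikry-like. Then no
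generic extension $V=V_0[G]$ by $\PP$ has a universal linear order of cardinality
$\mu^+$.
\end{Theorem}

\begin{proof}
Suppose $M\in V$ is a universal linear order on $\lambda$. Choose a name $\dot M$
for it which is forced to be a linear order on $\lambda$. Let $\dot r$ name the
function of Definition \ref{rdef} for $\dot M$, and let $\kappa_n$ be the value
of $\dot\kappa_n$.

Work in $V_0$. For $t,\gamma<\lambda$ and $s\in\Sigma$, consider the functions
$w\in{}^\mu\lambda$ such that
\[
\text{some condition in }\PP_s\text{ forces }\quad
\dot r(t,\gamma)\le w(\dot\kappa_{n(s)}).
\]
The constant function $t$ is one of them. Let $w_{t,\gamma,s}$ be a
$<_U$-minimal one. Let $W$ be the set of all $w_{t,\gamma,s}$, and let $\cG$ be
given by Claim \ref{gaps}.

Let $\mathcal Y$ be the set of sequences $\langle y_i:i<\omega\rangle$ in which
each $y_i$ has the form $\xi\mapsto\max\{y(\xi),\gamma\}$, for some
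$(y,c)\in\cG$ and $\gamma<\lambda$. In $V_0$ we have
$\lambda^{\aleph_0}=\lambda$, so $|\mathcal Y|\le\lambda$.

In $V$, Claim \ref{inner} gives $\boxtimes_\mu$, with $\sigma=\aleph_0$. Apply
Lemma \ref{late} to
\[
Y=\big\{\langle y_i(\kappa_i):i<\omega\rangle:
\langle y_i:i<\omega\rangle\in\mathcal Y\big\},
\]
and get a club $E$. By the chain condition, $E$ includes a club $E'\in V_0$.

Return to $V_0$. By recursion on $i<\omega$ make the following choices.
\begin{enumerate}
\item Choose an increasing sequence $\langle a_{i,k}:k\le\omega\rangle$ in $E'$,
above all values of the functions $y_{i'}$ for $i'<i$.
\item By Claim \ref{gaps}(ii), choose $(y^i,c^i)\in\cG$ such that
$a_{i,\omega}<c^i(\xi)\in\acc(E')$ for most $\xi$.
\item Put $y_i(\xi)=\max\{y^i(\xi),a_{i,\omega}\}$.
\end{enumerate}
Let $z_i(\xi)=\nxt_{E'}(y_i(\xi))$. For most $\xi$ we have
$y_i(\xi)<c^i(\xi)\in\acc(E')$. Hence
\begin{equation}\tag{$*$}
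y^i\le_Uy_i\quad\text{and}\quad z_i<_Uc^i .
\end{equation}

The range of $\bar a$ is a countable set in $V_0$, so it belongs to $\cB$. Thus
$\bar a$ is a frame in $V$, with range in $E$. The function
$\langle y_i(\kappa_i):i<\omega\rangle$ is in $Y$ and fits $\bar a$. By Lemma
\ref{late} and $E'\subseteq E$, there is $t<\lambda$ such that
\[
y_i(\kappa_i)\le r(t,a_{i,\omega})\le z_i(\kappa_i)\qquad
\text{for all }i<\omega .
\]
Some $p\in G$ forces this statement. Choose $s$ with $p\in\PP_s$. Let $i=n(s)$
and $w=w_{t,a_{i,\omega},s}$.

By the minimality of $w$ we have $w\le_Uz_i$. Let $p'\in\PP_s$ force
$\dot r(t,a_{i,\omega})\le w(\dot\kappa_i)$, and let $p''\in\PP_s$ extend both
$p$ and $p'$. Then $p''$ forces $y_i(\dot\kappa_i)\le w(\dot\kappa_i)$. By
Definition \ref{plike}(b), $y_i\le_Uw$. With $(*)$ we get
\[
y^i\le_Uw<_Uc^i ,
\]
which contradicts Claim \ref{gaps}(i).
\end{proof}

This completes the proof of Theorem \ref{main}.

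\section{Consequences}

\begin{Conclusion}
Let $\mu$ be any singular cardinal of uncountable cofinality, not assumed to be a
strong limit.
\begin{enumerate}
\item If $\square_\mu$ holds, then there is a universal linear order of
cardinality $\mu^+$ iff $2^\mu=\mu^+$.
\item If $2^\mu>\mu^+$ and there is a universal linear order of cardinality
$\mu^+$, then the axiom of determinacy holds in $L(\mathbb R)$.
\end{enumerate}
\end{Conclusion}

\begin{proof}
If $2^\mu=\mu^+$, a saturated dense linear order of cardinality $\mu^+$ is
universal. So assume that $2^\mu>\mu^+$ and that there is a universal order in
$\mu^+$.

By Fact \ref{KSfact}, $2^\theta\le\mu^+$ for all $\theta<\mu$. If $\mu$ were not
a strong limit, $2^\theta$ would be eventually constant below $\mu$. We would
then have $2^\mu=2^{<\mu}\le\mu^+$. So $\mu$ is a strong limit, and by Theorem
\ref{main}(1), $\square_\mu$ fails. This proves (1).

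For (2), Steel \cite{St} proved that the failure of $\square_\mu$ at a singular
strong limit cardinal implies determinacy in $L(\mathbb R)$.
\end{proof}

\begin{Conclusion}
In each case of Theorem \ref{main}:
\begin{enumerate}
\item no complete theory of cardinality $\le\mu^+$ with the strict order property
has a universal model of cardinality $\mu^+$;
\item there is no universal partial order, Boolean algebra or ordered field of
cardinality $\mu^+$ under ordinary embeddings.
\end{enumerate}
\end{Conclusion}

\begin{proof}
The reduction is as in \cite{KS}. In each case some formula defines a partial
order, on elements or on tuples, with arbitrarily long finite chains. In (2) the
formula is quantifier free. By compactness, every linear order of cardinality
$\le\mu^+$ occurs as a chain in a member of the class of cardinality $\mu^+$. So
it embeds into the partial order of any universal member. A linear extension of
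that partial order would be a universal linear order.
\end{proof}

\begin{Remark}
Prikry forcing keeps $\mu$ a strong limit, and preserves both $\mu^+$ and the
value of $2^\mu$. So in every Prikry extension there is a universal linear order
in $\mu^+$ iff $2^\mu=\mu^+$. By \cite{PS}, the corresponding statement for
graphs is false. Thus graphs and linear orders can be separated by universality
at the successor of a singular strong limit cardinal.
\end{Remark}

\section{Open problems}

\begin{Problem}
Can $\boxtimes_\mu$ be omitted from Theorem \ref{unc}? It serves only to prove
Lemma \ref{late} and Observation \ref{frames}.
\end{Problem}

\begin{Problem}
Let $\mu$ be a strong limit of cofinality $\aleph_0$ with $2^\mu>\mu^+$, and
assume $\square_\mu$. Can there be a universal linear order in $\mu^+$? Lemma
\ref{late} still applies. The only step of \S4 which fails is $\oplus_2$.
\end{Problem}

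\begin{Problem}
In the cases of Theorem \ref{main}, must a jointly universal family of linear
orders of cardinality $\mu^+$ have at least $2^\mu$ members? By taking sums, our
results show that it has at least $\mu^{++}$.
\end{Problem}

\end{document}
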